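# Every separable Banach space is 1-complemented in a projective tensor product of subspaces of ℓ_p, 1 ≤ p < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le p<2$. We prove that every separable Banach space is isometric to a 1-complemented subspace of $Z\widehat\otimes Z$ for some closed subspace $Z$ of $\ell_p$. This fails for $2\le p<\infty$. The case $p=1$ gives a negative solution to the problem of whether projective tensor products preserve the Schur property. The case $p>1$ gives uniformly convex spaces whose projective tensor square contains $c_0$. A second construction gives a subspace of $\ell_1$ with a monotone finite-dimensional decomposition whose tensor square contains complemented copies of all spaces with an unconditional basis.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $X\widehat\otimes Y$ denotes the completed projective tensor product.

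A Banach space has the *Schur property* if its weakly convergent sequences converge in norm. Kalenda and Spurný [KS] proved that $\ell_1$ has the strongest quantitative form of this property, the *1-Schur property*. This means that for every bounded sequence $(x_k)$, the number $\inf_n\operatorname{diam}\{x_k:k\ge n\}$ equals the diameter of the set of weak\* cluster points of $(x_k)$ in the bidual. The property passes to subspaces. See [K] for recent developments.

One basic permanence question has remained open, even in its qualitative form.

> If $X$ and $Y$ have the Schur property, does $X\widehat\otimes Y$ have it?

It is asked by González and Gutiérrez [GG], studied by Botelho and Rueda [BR], and recorded as open in [BBN] and [R].

### Previously known results

* Lust [Lu] proved that injective tensor products preserve the Schur property.
* Rodríguez [R, Theorem 3.16] obtained a positive answer to the question when $X,Y$ have unconditional finite-dimensional decompositions (FDDs) with disjoint lower $p$- and $q$-estimates, where $1/p+1/q\ge1$. This covers subspaces of $\ell_1$ with unconditional FDDs.
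* Talagrand [T] constructed a Schur space $E$ for which $L_1\widehat\otimes E$ fails the Dunford–Pettis property.

The question is part of a broader one: how large can the tensor product of two well-behaved spaces be?

* Pisier [P1] found two spaces of cotype 2 whose tensor product contains $c_0$.
* Bourgain and Pisier [BP] found a weakly sequentially complete $\mathcal L_\infty$-space with the Radon–Nikodým property whose tensor square contains $c_0$.
* Briët, Naor and Regev [BNR] showed that, for $1<p<\infty$, the space $\ell_p\widehat\otimes X$ can fail to have finite cotype although $X$ has it. Their $X$ is itself a projective tensor product.
* In the positive direction, $L_p\widehat\otimes L_q$ has cotype $\max(p,q)$ for $2\le p,q<\infty$. This is due to Tomczak-Jaegermann [TJ] for $p=q=2$ and to Pisier [P2] in general.

To my knowledge, no projective tensor product of two reflexive spaces was known to contain $c_0$, and none of two uniformly convex spaces was known to fail finite cotype.

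### New results

**Theorem A.** *Let $1\le p<2$. There is a closed subspace $Y\subset\ell_p$ with the following property. For every separable Banach space $W$ there is a closed subspace $X\subset\ell_p$ such that $W$ is isometric to a 1-complemented subspace of $X\widehat\otimes Y$. If $p=1$, both $X$ and $Y$ can be taken weak\* closed in $\ell_1=c_0^*$.*

If $Z=X\oplus_pY$, then $Z$ is a subspace of $\ell_p$ and $X\widehat\otimes Y$ is 1-complemented in $Z\widehat\otimes Z$. So the two factors may also be taken equal.

**Corollary 1.** *There is an $L$-embedded subspace $Z\subset\ell_1$ with the 1-Schur property such that $Z\widehat\otimes Z$ contains every separable Banach space isometrically. Moreover, $Z\widehat\otimes Z$ fails the Schur, Dunford–Pettis and Radon–Nikodým properties, and is not weakly sequentially complete.*

**Corollary 2.** *Let $1<p<2$.*

1. *There is a subspace $Z\subset\ell_p$ such that $Z\widehat\otimes Z$ contains every separable Banach space isometrically.*
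2. *There is a subspace of $\ell_p$ with an unconditional FDD whose projective tensor square does not have finite cotype.*

Theorem A fails for every $p\in[2,\infty)$; see Section 5.

The copy of $W$ in Theorem A lies in the kernel of the canonical map into the injective tensor product. The factors therefore fail the approximation property. The Schur problem also has a negative answer for spaces with the metric approximation property.

**Theorem B.** *There is a subspace $Z\subset\ell_1$ with a monotone FDD such that every Banach space with an unconditional basis is isomorphic to a complemented subspace of $Z\widehat\otimes Z$.*

By Rodríguez's theorem, this FDD cannot be unconditional. We do not decide whether $\ell_p\widehat\otimes\ell_p$ itself has finite cotype for $1<p<2$ (see [BNR]), nor the $\mathcal L_\infty$ case of the Schur problem raised in [GG].

### Method

In both theorems we construct a bounded bilinear map $B:X\times Y\to W$ and an operator $U:W\to X\widehat\otimes Y$ with $BU=\mathrm{Id}_W$. We use the same letter for a bilinear map and its linearization.

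In Theorem A, $Uw$ is a limit of normalized diagonal tensors on the levels of a binary tree. Such telescoping traces come from the work of Enflo [E] and Davie [D] on the approximation problem. The use of mixed $\ell_p(\ell_2)$ norms on a tree comes from Szankowski [S]. In those constructions one of the two factors is the dual of the other. Here both must embed in $\ell_p$, so the boundedness of the trace form is no longer automatic. We obtain it in Proposition 4 from an uncertainty principle for the Walsh transform.

Theorem B uses Riesz products, together with linear constraints modelled on the kernel of a quotient map $\ell_1\to L_1$, as studied by Lindenstrauss [Li].

## 2. Two inequalities for mixed norms

In Sections 2–4 we fix $p\in[1,2)$ and put
$$\theta=\frac1p-\frac12\in\Big(0,\frac12\Big].$$
The letter $C$ denotes absolute constants.

For a finitely supported function $f$ with values in a normed space, let $\|f\|_2=(\sum_x\|f(x)\|^2)^{1/2}$. Put $G_n=\{0,1\}^n$ for $n\ge0$. For $R\subset\{1,\dots,n\}$, let $x_R$ be the restriction of $x\in G_n$ to $R$. The sets $\{x:x_R=s\}$ are the *$R$-slices* of $G_n$. For $f$ defined on $G_n$, set
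$$\|f\|_{q,R}=\Big(\sum_{s\in\{0,1\}^R}\|f\,1_{\{x_R=s\}}\|_2^q\Big)^{1/q},$$
with the usual modification for $q=\infty$. If $f$ is supported on one $R$-slice, this equals $\|f\|_2$.

For $S\subset\{1,\dots,n\}$, let $H_S$ be the Walsh transform of scalar functions in the variables $S$:
$$(H_Sf)(s,z)=2^{-|S|/2}\sum_{s'\in\{0,1\}^S}(-1)^{s\cdot s'}f(s',z).$$
Here $z$ stands for the remaining variables. The map $H_S$ is unitary and is its own inverse.

**Lemma 3.**

(a) *For every $f$, $R$ and integer $K\ge1$, there is $I\subset\{0,1\}^R$ with $|I|\le K$ and*
$$\|f\,1_{\{x_R\notin I\}}\|_2\le K^{-\theta}\|f\|_{p,R}.$$

(b) *For scalar $f$ and every $I\subset\{0,1\}^S$,*
$$\|f\,1_{\{x_S\in I\}}\|_2\le\big(|I|\,2^{-|S|}\big)^\theta\|H_Sf\|_{p,S}.$$

*Proof.* (a) Let $b_s=\|f1_{\{x_R=s\}}\|_2$. Let $I$ index the $K$ largest $b_s$, or all of them if there are fewer than $K$. For $s\notin I$ we have $b_s\le K^{-1/p}\|b\|_p$. Hence
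$$\sum_{s\notin I}b_s^2\le(K^{-1/p}\|b\|_p)^{2-p}\|b\|_p^p=K^{-2\theta}\|b\|_p^2.$$

(b) We have $\|H_Sg\|_{2,S}=\|g\|_{2,S}$ and $\|H_Sg\|_{\infty,S}\le2^{-|S|/2}\|g\|_{1,S}$. Let $p'$ be the conjugate exponent of $p$. The Riesz–Thorin theorem for Hilbert-valued functions gives $\|H_Sg\|_{p',S}\le2^{-|S|\theta}\|g\|_{p,S}$. Apply this to $g=H_Sf$, and use Hölder's inequality on $I$, noting that $1/2-1/p'=\theta$. ∎

## 3. The bilinear estimate

Let $W\ne\{0\}$ be separable. Take a countable set with dense span in $W$, and normalize all its nonzero finite linear combinations with rational coefficients (in $\mathbb Q+i\mathbb Q$ in the complex case). List the resulting unit vectors as $(w_n)_{n\ge0}$, each one infinitely often. Put
$$W_n=\operatorname{span}(w_0,\dots,w_n),\qquad W_\infty=\bigcup_nW_n.$$
Then $W_\infty$ is dense in $W$, and the following holds.

**(W)** Every unit vector of $W_\infty$ is the limit of a subsequence of $(w_n)$ contained in a finite-dimensional subspace of $W_\infty$.

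### The tree

Regard $G=\bigcup_{n\ge0}G_n$ as the binary tree. The children of $x$ are $x0$ and $x1$, and its parent is $x^-$. Attach to each $x\in G$ one additional point $x{*}$, called a *leaf*. Put
$$G_n^*=\{x{*}:x\in G_n\},\qquad V=\bigcup_n(G_n\cup G_n^*).$$
Let $\Lambda=\{\varnothing,0,1,*\}$, with the convention $x\varnothing=x$. The *cell* of $x\in G$ is $\{xi:i\in\Lambda\}$. The cells of the points of $G_n$ partition
$$V_n=G_n\cup G_{n+1}\cup G_n^*.$$

Let $\mathcal C$ be the space of finitely supported scalar functions on $V$, with unit vectors $e_z$. Let $\mathcal A$ be the space of finitely supported functions $a:V\to W$ such that
$$a(x)\in W_n,\qquad a(x{*})\in\mathbb Kw_n\qquad(x\in G_n).$$
Define $B:\mathcal A\times\mathcal C\to W$ by
$$B(a,c)=2\sum_{x\in G}c(x)a(x)+\sum_{x\in G}c(x{*})a(x{*}).$$

### Sets of coordinates

The letters $\sigma,\tau$ range over the eight sign patterns $(\sigma_i)_{i\in\Lambda}\in\{-1,1\}^\Lambda$ with $\sigma_\varnothing=1$. Put
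$$r_n=\max\{0,\lfloor(n-2)/24\rfloor\},\qquad m_n=2^{r_n}.$$
Assign distinct residue classes modulo 24 to the 24 pairs $(n\bmod3,\sigma)$. Let $R(n,\sigma)$ consist of the $r_n$ smallest positive integers in the assigned class. Then
$$R(n,\sigma)\subset\{1,\dots,n-2\},\tag{1}$$
$$R(n,\sigma)\cap R(k,\tau)=\emptyset\quad\text{if }(n,\sigma)\ne(k,\tau)\text{ and }|n-k|\le2.\tag{2}$$
Put $S_0=\emptyset$ and $S_n=\bigcup_\sigma\big(R(n,\sigma)\cup R(n-1,\sigma)\big)$ for $n\ge1$.

### Seminorms

For $a\in\mathcal A$ and $c\in\mathcal C$, define functions on $G_n$ by
$$D_{n,\sigma}a(x)=\sum_{i\in\Lambda}\sigma_i\,a(xi)\in W_{n+1},$$
$$\Delta_{n,\sigma}c(x)=\Big(c(x^-),\ \big(c(xi)-\sigma_ic(x)\big)_{i\in\{0,1,*\}}\Big)\in\ell_2^4.$$
At the root we interpret $c(x^-)$ as $0$. Define
$$\alpha_n(a)=\|a|_{V_n}\|_2+\sum_\sigma\|D_{n,\sigma}a\|_{p,R(n,\sigma)},$$
$$\gamma_n(c)=\|c|_{G_n}\|_2+\Phi_n(c)+\sum_\sigma\|\Delta_{n,\sigma}c\|_{p,R(n,\sigma)},$$
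where
$$\Phi_n(c)=\big(m_n2^{-|S_n|}\big)^\theta\,\|H_{S_n}(c|_{G_n})\|_{p,S_n}.$$
Finally, put
$$\varepsilon_n=m_n^{-\theta/17},\qquad\eta_n=2^9\varepsilon_n^{1/2}.$$
Both sequences decay exponentially.

**Proposition 4.** *For all $a\in\mathcal A$ and $c\in\mathcal C$,*
$$\|B(a,c)\|\le\sum_{n\ge0}\Big(\|a|_{G_n^*}\|_2\,\|c|_{G_n^*}\|_2+\eta_n^2\,\alpha_n(a)\gamma_n(c)\Big).$$

*Proof.* Write $\alpha_n=\alpha_n(a)$ and $\gamma_n=\gamma_n(c)$, and let $K_n=\lceil m_n^{1/17}\rceil$. Apply Lemma 3(a) with $K=K_n$ and $R=R(n,\sigma)$ to both $D_{n,\sigma}a$ and $\Delta_{n,\sigma}c$. Let $I(n,\sigma)$ be the union of the two resulting sets. Then
$$|I(n,\sigma)|\le2K_n\le4m_n^{1/17}.\tag{3}$$

Call $x\in G_n$ *active* if $x_{R(n,\sigma)}\notin I(n,\sigma)$ for some $\sigma$. For each active $x$, choose one such pattern $\sigma(x)$ and put
$$f_n(x)=D_{n,\sigma(x)}a(x),\qquad g_n(x)=\Delta_{n,\sigma(x)}c(x).$$
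Set $f_n=0$ and $g_n=0$ at inactive points. Summing the estimates of Lemma 3(a) over $\sigma$ gives
$$\|f_n\|_2\le\varepsilon_n\alpha_n,\qquad\|g_n\|_2\le\varepsilon_n\gamma_n.\tag{4}$$

For $z\in G$, let $\nu(z)\in\{0,1,2\}$ be the number of active points among $z$ and $z^-$. This is the number of active points whose cell contains $z$. Therefore
$$B(a,c)=2\sum_{x\text{ active}}\sum_{i\in\Lambda}c(xi)a(xi)+2\sum_{z\in G}(1-\nu(z))c(z)a(z)+\sum_{x\in G}\pm c(x{*})a(x{*}),\tag{5}$$
where the last sign is negative exactly when $x$ is active. By Cauchy–Schwarz, the last sum has norm at most $\sum_n\|a|_{G_n^*}\|_2\|c|_{G_n^*}\|_2$. Three kinds of terms remain.

*Cells of active points.* If $x\in G_n$ is active and $\sigma=\sigma(x)$, then
$$\sum_{i\in\Lambda}c(xi)a(xi)=c(x)f_n(x)+\sum_{i\in\{0,1,*\}}\big(c(xi)-\sigma_ic(x)\big)a(xi).$$
By (4), the sum of these expressions over the active $x\in G_n$ has norm at most
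$$\|c|_{G_n}\|_2\|f_n\|_2+\|g_n\|_2\|a|_{V_n}\|_2\le2\varepsilon_n\alpha_n\gamma_n.\tag{6}$$

*Points with $\nu=0$.* Let $n\ge1$, and suppose that $z\in G_n$ and its parent are both inactive. Then $z_{R(k,\sigma)}\in I(k,\sigma)$ for all sixteen pairs $(k,\sigma)$ with $k\in\{n-1,n\}$. By (3), $z_{S_n}$ lies in a fixed set with at most $4^{16}m_n^{16/17}$ elements. This last statement is trivially true for $n=0$ as well. Lemma 3(b) now gives
$$\|c\,1_{G_n\cap\{\nu=0\}}\|_2\le\big(4^{16}m_n^{-1/17}\big)^\theta\Phi_n(c)\le2^{16}\varepsilon_n\gamma_n.$$
Consequently
$$\sum_{z\in G_n,\ \nu(z)=0}|c(z)|\,\|a(z)\|\le2^{16}\varepsilon_n\alpha_n\gamma_n.\tag{7}$$

*Points with $\nu=2$.* Suppose that $z=xi\in G_n$ and its parent $x$ are both active. Write
$$c(z)=\big(c(xi)-\sigma(x)_i\,c(x)\big)+\sigma(x)_i\,c(z^-).$$
The first term is a component of $g_{n-1}(x)$, and distinct points $z$ give distinct pairs $(x,i)$. Up to sign, the second term is the first component of $g_n(z)$. By (4),
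$$\|c\,1_{G_n\cap\{\nu=2\}}\|_2\le\varepsilon_{n-1}\gamma_{n-1}+\varepsilon_n\gamma_n.$$
Since $G_n\subset V_{n-1}\cap V_n$, we have $\|a|_{G_n}\|_2\le\min(\alpha_{n-1},\alpha_n)$. Hence
$$\sum_{z\in G_n,\ \nu(z)=2}|c(z)|\,\|a(z)\|\le\varepsilon_{n-1}\alpha_{n-1}\gamma_{n-1}+\varepsilon_n\alpha_n\gamma_n.\tag{8}$$

Insert (6)–(8) into (5), and use $2(2+2^{16}+2)\varepsilon_n\le\eta_n^2$. ∎

## 4. Proof of Theorem A

### 4.1. The spaces

There are linear maps $J_n:\mathcal A\to\ell_p^{k_n}$ and $J_n':\mathcal C\to\ell_p^{k_n'}$, with $k_n,k_n'$ finite, such that
$$\big(\|a|_{G_n^*}\|_2^2+\eta_n^2\alpha_n(a)^2\big)^{1/2}\le\|J_na\|\le(1+2^{-n})\|a|_{G_n^*}\|_2+C\sqrt{n+2}\,\eta_n\alpha_n(a),\tag{9}$$
$$\big(\|c|_{G_n^*}\|_2^2+\eta_n^2\gamma_n(c)^2\big)^{1/2}\le\|J_n'c\|\le(1+2^{-n})\|c|_{G_n^*}\|_2+C\eta_n\gamma_n(c).\tag{10}$$

To construct them, recall that finite-dimensional Hilbert spaces embed almost isometrically in finite-dimensional $\ell_p$-spaces. The seminorm $\|a|_{G_n^*}\|_2$ is Hilbertian, because $a|_{G_n^*}$ takes its values in the line $\mathbb Kw_n$. So there is a linear map $M_n$ into a finite-dimensional $\ell_p$-space with
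$$\|a|_{G_n^*}\|_2\le\|M_na\|\le(1+2^{-n})\|a|_{G_n^*}\|_2.$$
By John's theorem, $W_{n+1}$ has a Euclidean norm lying between $\|\cdot\|$ and $\sqrt{n+2}\,\|\cdot\|$. With that norm, each of the nine summands of $\alpha_n$ is a finite $\ell_p$-sum of Hilbertian seminorms of finite rank. So there is a linear map $T_n$ into a finite-dimensional $\ell_p$-space with
$$\alpha_n(a)\le\|T_na\|\le C\sqrt{n+2}\,\alpha_n(a).$$
Since $1\le p\le2$, the map $J_n=(M_n,\eta_nT_n)$ satisfies (9). The map $J_n'$ is constructed in the same way, and does not depend on $W$.

Put
$$E_q=\Big(\bigoplus_n\ell_p^{k_n}\Big)_q,\qquad E_q'=\Big(\bigoplus_n\ell_p^{k_n'}\Big)_q.$$
The spaces $E_p$ and $E_p'$ are isometric to $\ell_p$, and they are contractively included in $E_2$ and $E_2'$. The maps $J=(J_n)$ and $J'=(J_n')$ are injective and have finitely supported values. Define
$$X=E_p\cap\overline{J\mathcal A}^{\,E_2},\qquad Y=E_p'\cap\overline{J'\mathcal C}^{\,E_2'},$$
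with the norms of $E_p$ and $E_p'$. These are closed subspaces of $\ell_p$, and $Y$ does not depend on $W$.

For $p=1$, the inclusion $E_1\to E_2$ is the adjoint of the inclusion $(\bigoplus_n\ell_\infty^{k_n})_2\to c_0$. Since $E_2$ is reflexive, it is weak\*-to-weak continuous. Thus $X$ is weak\* closed, and so is $Y$.

Proposition 4, the lower bounds in (9) and (10), and Cauchy–Schwarz give
$$\|B(a,c)\|\le\sum_n\|J_na\|\,\|J_n'c\|\le\|Ja\|_{E_2}\|J'c\|_{E_2'}.$$
From now on we identify $a$ with $Ja\in X$ and $c$ with $J'c\in Y$. Extending $B$ to the closures in $E_2$ and $E_2'$, and then restricting to $X\times Y$, we obtain
$$B:X\widehat\otimes Y\to W,\qquad\|B\|\le1.\tag{11}$$

### 4.2. Diagonal tensors of trace zero

**Lemma 5.** *There is a summable sequence $(\kappa_n)$ of positive numbers with the following properties.*

(a) *For $x\in G_n$, both $\|w_ne_{x*}\|_X$ and $\|e_{x*}\|_Y$ are at most $1+\kappa_n$.*

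(b) *Let $\lambda_\varnothing,\lambda_0,\lambda_1\in W_n$ and $\lambda_*\in\mathbb Kw_n$ have norm at most one, and suppose that $\sum_{i\in\Lambda}\lambda_i=0$. Then*
$$\Big\|2^{-n}\sum_{x\in G_n}\sum_{i\in\Lambda}(\lambda_ie_{xi})\otimes e_{xi}\Big\|_{X\widehat\otimes Y}\le(\|\lambda_*\|+\kappa_n)(1+\kappa_n).$$

*Proof.* We take
$$\kappa_n=2^{-n}+C\sum_{k\ge0,\ |k-n|\le2}\sqrt{k+2}\,\eta_k$$
with $C$ sufficiently large. This sequence is summable.

(a) For these two vectors the seminorms $\alpha_k$ and $\gamma_k$ vanish when $k\ne n$, and are at most $9$ when $k=n$. Apply (9) and (10).

(b) Fix $\sigma$, and write $R=R(n,\sigma)$ and $R^c=\{1,\dots,n\}\setminus R$. Let $\mathcal B_\sigma$ be the real orthonormal basis of $\ell_2(G_n)$ consisting of the functions
$$\xi(x)=m_n^{-1/2}(-1)^{s\cdot x_R}\,1_{\{x_{R^c}=b\}},\qquad s\in\{0,1\}^R,\quad b\in\{0,1\}^{R^c}.$$
For $\xi\in\mathcal B_\sigma$, put
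$$a_{\sigma,\xi}=\sum_{x\in G_n}\xi(x)\sum_{i\in\Lambda}\sigma_i\lambda_ie_{xi},\qquad c_{\sigma,\xi}=\sum_{x\in G_n}\xi(x)\sum_{i\in\Lambda}\sigma_ie_{xi}.$$
We have $\sum_{\xi\in\mathcal B_\sigma}\xi(x)\xi(x')=\delta_{xx'}$ and $\frac18\sum_\sigma\sigma_i\sigma_j=\delta_{ij}$. So the tensor in (b) equals the average
$$\frac1{8\cdot2^n}\sum_\sigma\sum_{\xi\in\mathcal B_\sigma}a_{\sigma,\xi}\otimes c_{\sigma,\xi}.\tag{12}$$

Fix $a=a_{\sigma,\xi}$ and $c=c_{\sigma,\xi}$. Both are supported in $V_n$, and $\|a\|_2,\|c\|_2\le2$. Hence $\alpha_k(a)=\gamma_k(c)=0$ unless $n-1\le k\le n+2$. We claim that
$$\alpha_k(a)\le C,\qquad\gamma_k(c)\le C\qquad(n-1\le k\le n+2).\tag{13}$$

First, $D_{n,\sigma}a=\xi\sum_i\lambda_i=0$ and $\Delta_{n,\sigma}c=0$.

Next let $(k,\tau)\ne(n,\sigma)$. If $D_{k,\tau}a$ or $\Delta_{k,\tau}c$ is nonzero at $y\in G_k$, then $y$ agrees with some $x\in\operatorname{supp}\xi$ in its first $\min(k,n)$ coordinates. By (1) and (2), the set $R(k,\tau)$ lies among these coordinates and is disjoint from $R$. Thus $y_{R(k,\tau)}=b_{R(k,\tau)}$. Both functions are therefore supported on a single $R(k,\tau)$-slice. Their mixed norms equal their $\ell_2$-norms, which are at most $C$.

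It remains to bound $\Phi_k(c)$, which vanishes unless $k\in\{n,n+1\}$. For these $k$ we have $R\subset S_k\subset\{1,\dots,n\}$. The function $c|_{G_k}$ is a product of a Walsh character in the variables $R$, a point mass in the variables $S_k\setminus R$, and a function of the other variables. The transform $H_{S_k}$ turns the first factor into a multiple of a point mass, and the second into a function of constant modulus. So $H_{S_k}(c|_{G_k})$ has exactly $2^{|S_k|}/m_n$ nonzero $S_k$-slices, all of the same norm. It follows that
$$\Phi_k(c)=(m_k/m_n)^\theta\|c|_{G_k}\|_2\le2.$$
This proves (13).

On the leaves we have $\|a|_{G_n^*}\|_2=\|\lambda_*\|$ and $\|c|_{G_n^*}\|_2=1$, and both functions vanish on all other leaves. Summing (9) and (10) over the levels gives
$$\|a\|_X\le\|\lambda_*\|+\kappa_n,\qquad\|c\|_Y\le1+\kappa_n.$$
Now (b) follows from (12). ∎

### 4.3. The embedding of $W$

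For $w\in W_n$, define
$$t_n(w)=2^{-n}\sum_{x\in G_n}(we_x)\otimes e_x\in X\otimes Y.$$
This is linear in $w$, and $B(t_n(w))=2w$.

For a unit vector $w\in W_n$, apply Lemma 5(b) with $(\lambda_\varnothing,\lambda_0,\lambda_1,\lambda_*)=(-w,w/2,w/2,0)$. By homogeneity,
$$\|t_{n+1}(w)-t_n(w)\|\le\kappa_n(1+\kappa_n)\|w\|\qquad(w\in W_n).\tag{14}$$
Hence
$$Uw=\tfrac12\lim_{n\to\infty}t_n(w)$$
defines a linear map $U:W_\infty\to X\widehat\otimes Y$ with $BUw=w$.

To estimate its norm, put
$$\rho_n=2^{-n}\sum_{x\in G_n}(w_ne_{x*})\otimes e_{x*}.$$
Lemma 5(a) gives $\|\rho_n\|\le(1+\kappa_n)^2$. Lemma 5(b), applied to $(w_n,0,0,-w_n)$, gives $\|t_n(w_n)-\rho_n\|\le(1+\kappa_n)^2$. Together with (14), these estimates yield
$$\|Uw_n\|\le(1+\kappa_n)^2+\tfrac12\sum_{k\ge n}\kappa_k(1+\kappa_k).$$
The right-hand side tends to $1$. Since $U$ is continuous on finite-dimensional subspaces, property (W) gives $\|Uw\|\le\|w\|$ for all $w\in W_\infty$.

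Thus $U$ extends to a contraction on $W$ with $BU=\mathrm{Id}_W$. By (11), $U$ is an isometry and $UB$ is a norm-one projection onto its range. This proves Theorem A. ∎

**Remark.** For $x\in G_n$ we have $J_k(we_x)=0$ when $k<n-1$. So, for every $\psi\in Y^*$, all coordinates of $(\mathrm{Id}\otimes\psi)(Uw)\in\ell_p$ vanish. Hence $U(W)$ lies in the kernel of the canonical map from $X\widehat\otimes Y$ to the injective tensor product.

## 5. Consequences and sharpness

*Proof of Corollary 1 and Corollary 2(1).* Apply Theorem A to $W=C[0,1]\oplus_1\ell_2$, and let $Z=X\oplus_pY$. By the Banach–Mazur theorem, $Z\widehat\otimes Z$ contains every separable Banach space isometrically. In particular it contains $c_0$, so it fails the Schur property, the Radon–Nikodým property and weak sequential completeness. It contains a complemented copy of $\ell_2$, so it fails the Dunford–Pettis property.

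For $p=1$, the space $Z$ has the 1-Schur property by [KS]. Being weak\* closed in $\ell_1$, it is the dual of a quotient of $c_0$. It is therefore $L$-embedded [HWW, Section III.1]. ∎

*Proof of Corollary 2(2).* Take $Z$ as above, and increasing finite-dimensional subspaces $Z_k$ with dense union. Then $\bigcup_kZ_k\otimes Z_k$ is dense in $Z\widehat\otimes Z$. For each tensor in this union, its norm in $Z_k\widehat\otimes Z_k$ decreases to its norm in $Z\widehat\otimes Z$.

Given $N$, approximate the unit vector basis of a copy of $\ell_\infty^N$ in $Z\widehat\otimes Z$. For large $k$ we obtain $u_1,\dots,u_N\in Z_k\widehat\otimes Z_k$ with $\|u_j\|\ge1/2$ and $\|\sum_j\pm u_j\|\le2$ for all signs.

Let $\widetilde Z=(\bigoplus_kZ_k)_p\subset\ell_p$. Every $Z_k\widehat\otimes Z_k$ is a 1-complemented subspace of $\widetilde Z\widehat\otimes\widetilde Z$. So the latter does not have finite cotype. ∎

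**Theorem A fails for $2\le p<\infty$.** This follows from classical results. Let $X,Y\subset\ell_p$. Then $X$ has type 2 and $Y^*$ has cotype 2, so every operator $X\to Y^*$ factors through a Hilbert space by Kwapień's theorem. By Maurey's extension theorem, Hilbert-valued operators on subspaces of a type 2 space extend to the whole space. See [DJT, Chapter 12] for both results.

Thus every bounded bilinear form on $X\times Y$ extends to $\ell_p\times\ell_p$, and $X\widehat\otimes Y$ embeds isomorphically in $\ell_p\widehat\otimes\ell_p$. This is a separable dual space, so it does not contain $c_0$.

**The factors can have type arbitrarily close to 2.** All constants in Sections 2–4 are independent of $p$, and the seminorms at level $n$ may be defined using an exponent $p_n$ that depends on $n$. Take
$$\frac1{p_n}-\frac12=\frac1{2\sqrt{n+1}}.$$
Then $\eta_n=O(e^{-c\sqrt n})$ for some $c>0$, so $(\kappa_n)$ is still summable. Let $X$ and $Y$ be the closures of $J\mathcal A$ and $J'\mathcal C$ in $(\bigoplus_n\ell_{p_n}^{k_n})_2$ and $(\bigoplus_n\ell_{p_n}^{k_n'})_2$. The same proof shows that $W$ is isometric to a 1-complemented subspace of $X\widehat\otimes Y$. These factors have cotype 2 and type $q$ for every $q<2$.

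## 6. Proof of Theorem B

Pełczyński [Pe] constructed a space with an unconditional basis that contains complemented copies of all such spaces. It therefore suffices to treat one space $W$ with a normalized 1-unconditional basis $(w_n)_{n\ge1}$. The notation of this section is independent of Sections 2–4.

### The spaces

Let $\Omega_n=\{-1,1\}^{4^n}$, with the uniform probability and coordinate functions $r_{n,k}$, $1\le k\le4^n$. Let $F_n\subset L_1(\Omega_n)$ be the span of these functions. For a finite set $A\subset\mathbb N$, put $\Omega_A=\prod_{n\in A}\Omega_n$. If $A\subset[N]=\{1,\dots,N\}$, we regard $L_1(\Omega_A)$ as a subspace of $L_1(\Omega_{[N]})$. For $h\in L_1(\Omega_{[N]})$ and $n\le N$, put
$$Q_nh=\mathbb E[h\mid\omega_n]-\mathbb Eh\in L_1(\Omega_n).$$
Then $\|Q_n\|\le2$.

Let $\mathcal T$ be an infinite set of nonempty finite sequences $s=(s_1,\dots,s_{|s|})$ with $s_n\in2^{-n}\mathbb Z\cap[-1,1]$. Assume it is closed under taking nonempty initial segments. The space
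$$L(\mathcal T)=\Big(\bigoplus_{s\in\mathcal T}L_1(\Omega_{[|s|]})\Big)_1$$
is isometric to $\ell_1$. Let $i_s$ be the inclusion of its $s$-th summand. Define
$$P_nf=\sum_{|s|\ge n}s_nQ_nf_s,\qquad X(\mathcal T)=\{f\in L(\mathcal T):P_nf\in F_n\text{ for all }n\}.$$

The closed subspace $X(\mathcal T)$ has a monotone FDD. Indeed, define $\Pi_N$ on $L(\mathcal T)$ by
$$\Pi_Ni_sh=\begin{cases}i_sh,&|s|\le N,\\ i_{(s_1,\dots,s_N)}\,\mathbb E[h\mid\omega_1,\dots,\omega_N],&|s|>N.\end{cases}$$
These are finite-rank contractions that converge strongly to the identity and satisfy $\Pi_N\Pi_M=\Pi_{\min(N,M)}$. We have $P_n\Pi_N=P_n$ for $n\le N$ and $P_n\Pi_N=0$ for $n>N$. So each $\Pi_N$ leaves $X(\mathcal T)$ invariant.

Let $\mathcal T_1$ consist of all sequences $s$ as above with $\|\sum_ns_nw_n\|\le1$. Let $\mathcal T_2$ consist of the sequences $(1,\dots,1)$. Put $X=X(\mathcal T_1)$ and $Y=X(\mathcal T_2)$. For $\mathcal T_2$ we write $P_n'$ instead of $P_n$, and $j_N$ for the inclusion of the summand of length $N$.

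We show that $W$ is isomorphic to a complemented subspace of $X\widehat\otimes Y$. The theorem then follows with $Z=X\oplus_1Y$.

### The bilinear map

For $f\in X$ and $g\in Y$, set
$$B(f,g)=\sum_n\Big(\int_{\Omega_n}P_nf\cdot P_n'g\Big)w_n.$$
By Khintchine's inequality, the $L_1$- and $L_2$-norms are uniformly equivalent on the spaces $F_n$. So the $n$-th coefficient has modulus at most
$$C\|g\|\sum_{|s|\ge n}|s_n|\,\|f_s\|_1.$$
For each $s\in\mathcal T_1$ we have $\|\sum_n|s_n|w_n\|\le1$. By unconditionality, the series converges and $\|B(f,g)\|\le C\|f\|\|g\|$.

### The right inverse

Put
$$v_n=4^{-n}\sum_kr_{n,k}\otimes r_{n,k}.$$
As a function on $\Omega_n\times\Omega_n$, it has $L_2$-norm $2^{-n}$. Since $L_1(\mu)\widehat\otimes F=L_1(\mu;F)$ isometrically,
$$\|v_n\|_{L_1(\Omega_n)\widehat\otimes F_n}=\|v_n\|_{F_n\widehat\otimes L_1(\Omega_n)}\le2^{-n}.\tag{15}$$
For finite $A$, let $v_A$ be the tensor given by the function $\prod_{n\in A}v_n(\omega_n,\omega_n')$, with $v_\emptyset=1\otimes1$. Then
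$$\|v_A\|_{L_1(\Omega_A)\widehat\otimes L_1(\Omega_A)}\le\prod_{n\in A}2^{-n}.\tag{16}$$

Let $e(n)=(0,\dots,0,1)\in\mathcal T_1$ have length $n$, and define
$$u_n=(i_{e(n)}\otimes j_n)v_n\in X\otimes Y.$$
Then $\|u_n\|\le1$ and $B(u_n)=w_n$. We claim that
$$\Big\|\sum_{n\le N}s_nu_n\Big\|_{X\widehat\otimes Y}\le5+e^4\qquad(s\in\mathcal T_1,\ N=|s|).\tag{17}$$

For signs $\epsilon_n$ and indices $k_n\le4^n$, consider the Riesz product
$$h=\prod_{n\le N}(1+\epsilon_nr_{n,k_n}).$$
It satisfies $\|h\|_1=1$ and $Q_nh=\epsilon_nr_{n,k_n}\in F_n$ for $n\le N$. Thus $i_sh\in X$ and $j_Nh\in Y$ are unit vectors. Averaging $i_sh\otimes j_Nh$ over all signs and indices gives
$$\Big\|\sum_{A\subset[N]}(i_s\otimes j_N)v_A\Big\|_{X\widehat\otimes Y}\le1.\tag{18}$$

Suppose first that $|A|\ge2$. Let $\mathbb E_n$ denote integration in $\omega_n$, and put $\Gamma_A=\prod_{n\in A}(\mathrm{Id}-\mathbb E_n)$ on $L_1(\Omega_A)$. Then $\|\Gamma_A\|\le2^{|A|}$, and $Q_n\Gamma_A=0$ for every $n\le N$. Hence $i_s\Gamma_A$ and $j_N\Gamma_A$ map the whole of $L_1(\Omega_A)$ into $X$ and $Y$, respectively. Since $(\Gamma_A\otimes\Gamma_A)v_A=v_A$, (16) yields
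$$\|(i_s\otimes j_N)v_A\|_{X\widehat\otimes Y}\le\prod_{n\in A}4\cdot2^{-n}.$$
This also holds for $A=\emptyset$. So the terms of (18) with $|A|\ne1$ have total norm at most $\prod_n(1+4\cdot2^{-n})\le e^4$.

Now suppose that $A=\{n\}$. For $h\in L_1(\Omega_n)$, every $P_m$ annihilates $(i_s-s_ni_{e(n)})h$, and every $P_m'$ annihilates $(j_N-j_n)h$. These two differences are therefore operators of norm at most $2$ from the whole of $L_1(\Omega_n)$ into $X$ and $Y$, respectively. Write
$$(i_s\otimes j_N)v_n-s_nu_n=\big((i_s-s_ni_{e(n)})\otimes j_N\big)v_n+s_n\big(i_{e(n)}\otimes(j_N-j_n)\big)v_n.$$
By (15), this has norm at most $4\cdot2^{-n}$ in $X\widehat\otimes Y$. Summing over $n$ and using (18) proves (17).

Finally, let $b_1,\dots,b_N$ be real with $\|\sum_nb_nw_n\|\le1$. Round each $b_n$ toward zero to a point $s_n\in2^{-n}\mathbb Z$. Then $s\in\mathcal T_1$ and $\sum_n|b_n-s_n|\le1$, so $\|\sum_nb_nu_n\|\le6+e^4$. Complex coefficients are handled by separating real and imaginary parts.

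Thus $Uw_n=u_n$ defines a bounded operator $U:W\to X\widehat\otimes Y$ with $BU=\mathrm{Id}_W$. This proves Theorem B. ∎
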